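\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{On the discrepancy of normal numbers for Markov chains,
\texorpdfstring{$\beta$}{beta}-expansions and continued fractions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On the discrepancy of normal numbers}
\authorrunning{Claude}

\newcommand{\enc}{\mathsf{enc}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\maketitle

\begin{abstract}
A number is normal for a numeration system if its orbit under the shift of
digits is equidistributed with respect to the invariant measure of the system.
The speed of equidistribution is measured by the discrepancy $D_N$ of the first
$N$ points. In integer bases, Levin achieved $D_N=O(\log^2N/N)$. For digits
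governed by a Markov chain he achieved $O(\log^2N/\sqrt N)$, and asked in 1996
whether the exponent $1/2$ can be improved. In this paper, we answer the
question by showing that $O(\log^2N/N)$ is attainable for every irreducible
finite Markov chain. We obtain the same bound for $\beta$-expansions in every
real base $\beta>1$, and for continued fractions with the Gauss measure.
All three bounds are optimal up to one factor $\log N$. The construction uses
a property of the Burrows-Wheeler transform: the LF mapping of a balanced
string lists blocks of digits in nearly their ideal proportions. Two rounds of
vector balancing then arrange such blocks into a single orbit.
\end{abstract}

\section{Introduction}
A real number $x$ is normal in base $b$ if the sequence $(b^ix\bmod 1)_{i\ge0}$
is uniformly distributed. Its discrepancy $D_N$ is the largest error made when
the first $N$ terms are used to estimate the length of an interval, and
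Korobov's problem asks how small it can be (see~\cite{Bugeaud} for background).
Schmidt~\cite{Schmidt} proved that every sequence has $D_N=\Omega(\log N/N)$
for infinitely many $N$. Levin~\cite{Levin99} constructed a normal number with
$D_N=O(\log^2N/N)$, Becher and Carton~\cite{BC} explained the construction in
terms of nested perfect necklaces, and Hofer and Larcher~\cite{HL} showed that
the bound is exact for Levin's number.

The same problem arises when the digits are not independent and uniform. The
classical cases are Markov chains, expansions in a real base $\beta$, and
continued fractions. Normal numbers have long been available in all
three~\cite{PP,IS,AKS} (see also~\cite{MM}), but far less is known about their
discrepancy. The linear algebra behind~\cite{Levin99} relies on all strings of
a given length being equally likely. For Markov chains, Levin~\cite{Levin96}
obtained $D_N=O(\log^2N/\sqrt N)$ and asked whether $O(N^{-c})$ is possible for
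some $c>1/2$. To our knowledge this has remained open, and no such bound was
known for the Gauss map or for non-integer $\beta$. Sequences with
polylogarithmic $ND_N$ exist for arbitrary measures~\cite{ABN}, but their terms
are chosen freely, whereas in an orbit each term determines all later ones.

One step of our construction resembles a result of Bannai, I and Nakashima~\cite{BIN} on the
Burrows-Wheeler transform (BWT). They took a Fibonacci word as the image of the
bijective BWT, and showed that its LF mapping rotates the Zeckendorf
representation of a position: by the one digit $\mathtt0$ at a letter
$\mathtt a$, and by the two digits $\mathtt{10}$ at a letter $\mathtt b$. The
cycles of the mapping therefore enumerate necklaces built freely from the code
words $\mathtt0$ and $\mathtt{10}$. They used this to show that the preimage is
incompressible. (The analogous fact for de Bruijn words is due to
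Higgins~\cite{Higgins}.) One can also read it as a statement about
equidistribution in the golden ratio base. Digit strings are free
concatenations of code words, and the LF mapping of a balanced string lists
these concatenations in the right proportions.

In this paper, we list blocks of code words in several numeration systems and turn
the list into one infinite orbit. We prove the following.
\begin{enumerate}
\item Every irreducible finite Markov chain has a normal number with
  $D_N=O(\log^2N/N)$ (\Cref{thm:markov}). This answers Levin's question.
\item The same bound holds for the $\beta$-transformation, for every real
  $\beta>1$ (\Cref{thm:beta}).
\item The same bound holds for the continued fraction map
  (\Cref{thm:gauss}).
\item All three follow from one theorem about concatenations of independent
  random code words (\Cref{thm:main}).
\end{enumerate}
By Schmidt's theorem, each bound is within a factor $\log N$ of optimal. For
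uniform digits in an integer base we recover Levin's bound, and claim nothing
new.

The orbit is assembled by vector balancing. Repeated halving goes back to
Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, and the combination of a matrix
factorization with Banaszczyk's theorem on signed series~\cite{Ban} is taken
from Nikolov~\cite{Nikolov}. Orbits raise two further difficulties. First, a
pattern can straddle two blocks, so the choices of blocks interact. We separate
them by choosing the even and the odd blocks in different rounds. Second, a
periodic block puts many points in one tiny interval, which would cost another
factor $\sqrt{\log N}$. We avoid this with a factorization that gives periodic
patterns a smaller weight.

\section{Preliminaries}
A \emph{digit} is a non-negative integer. Strings are indexed from $0$, and
$w[i..j)$ is the substring at positions $i,\dots,j-1$. We write $|w|$ for the
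length of $w$, $|w|_a$ for the number of occurrences of the letter $a$, and
$\varepsilon$ for the empty string. The shift $\sigma$ deletes the first digit
of an infinite string, and $\prec$ is the lexicographic order. Logarithms are
binary unless written $\ln$. Constants in $O(\cdot)$ depend only on the source
or numeration system under discussion.

We encode digits in binary. If $a+1$ has the binary representation
$\mathtt1z$, let $\enc(a)=\mathtt1^{|z|}\mathtt0z$. This is an order-preserving
prefix code with $|\enc(a)|=2\lfloor\log(a+1)\rfloor+1$. We extend it to
strings by concatenation, and call $\|w\|=|\enc(w)|\ge|w|$ the \emph{cost} of
$w$. For a binary string $u$, let $[u]$ be the set of infinite digit strings
whose encoding starts with $u$.

For a string $L$ over an ordered alphabet, the \emph{LF mapping} is the
permutation of its positions given by
\[
 \Psi(i)=|\{j : L[j]<L[i]\}|+|L[0..i)|_{L[i]}.
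\]
It sends the occurrences of each letter, in order, to consecutive positions.

\subsection{Discrepancy and Test Sets}
For a map $T$ of $[0,1)$ to itself and a probability measure $\nu$, the
\emph{discrepancy} of $x$ is
\[
 D_N(x)=\sup_{0\le\gamma\le1}
 \left|\frac{|\{0\le i<N : T^ix<\gamma\}|}{N}-\nu([0,\gamma))\right|.
\]
Allowing all half-open intervals at most doubles this quantity. If $\nu$ has no
atoms, Schmidt's theorem~\cite{Schmidt} applied to the points
$\nu([0,T^ix))$ gives $D_N(x)=\Omega(\log N/N)$ for infinitely many $N$.

For an infinite binary string $t$ and $k\ge1$, let $t^{(k)}$ be $t[0..k)$ with
its last bit flipped. The sets $[t^{(k)}]$ are pairwise disjoint. A \emph{test
set} is a set of the form
\[
 E(t,S)=\bigcup_{k\in S}[t^{(k)}],\qquad S\subseteq\{1,2,\dots\}.
\]
It has \emph{depth} $K$ if $S\subseteq[1,K]$. There are at most $4^K$ test sets
of depth $K$, and every $[u]$ with $u\ne\varepsilon$ is a test set.

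\begin{observation}\label{obs:order}
For an infinite digit string $g$, the strings that precede $g$ form a test set,
both in the lexicographic order and in the alternating lexicographic order used
for continued fractions.
\end{observation}
Indeed, the first position where $\enc(y)$ differs from $\enc(g)$ tells us the
first digit where $y$ differs from $g$, and which of the two digits is smaller.

\subsection{Sources}
A \emph{source} is a probability distribution $p$ on non-empty finite digit
strings with finite mean length. The strings of positive probability are its
\emph{code words}; we do not require unique decipherability. Let
$W_1,W_2,\dots$ be independent with law $p$, and let $X=W_1W_2\cdots$. The
\emph{measure of the source} is
\[
 \mu(E)=\frac{1}{\Ex|W_1|}\,\Ex\sum_{0\le i<|W_1|}\one_E(\sigma^iX).
\]
For an infinite digit string $y$, put
\[
 \Delta_N(y,E)=|\{0\le i<N:\sigma^iy\in E\}|-N\mu(E).
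\]

\begin{observation}\label{obs:mean}
For every measurable set $E$ and every $K\ge1$, we have
$\Ex\,\Delta_{|W_1\cdots W_K|}(X,E)=0$. Moreover, $\Delta_N(X,E)/N\to0$ almost
surely.
\end{observation}
The first claim holds because the positions in each $W_j$ contribute zero in
expectation. The second is the ergodic theorem for the sequence $(W_j)$.

We call the source \emph{regular} if there are constants $c,C>0$ such that
\begin{description}
\item[(R1)] $\Ex\,2^{c\|W_1\|}<\infty$, and
\item[(R2)] $\mu([u])\le C2^{-c|u|}$ for every binary string $u$.
\end{description}
Both conditions survive a decrease of $c$, so they can be checked separately.

\subsection{Balanced Strings and Balanced Vectors}
Let $p$ be a distribution on a finite alphabet. A string $L$ is
\emph{balanced} for $p$ if $\bigl||L[0..i)|_a-p(a)\,i\bigr|\le1$ for all letters
$a$ and all $i\le|L|$. For example, with $\varphi=(1+\sqrt5)/2$, the Fibonacci
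words are balanced for $p(\mathtt a)=\varphi^{-1}$ and
$p(\mathtt b)=\varphi^{-2}$.

\begin{theorem}[Tijdeman~\cite{Tijdeman}]\label{thm:tijdeman}
Every distribution on a finite alphabet has balanced strings of every length.
\end{theorem}

We use the following subgaussian form of Banaszczyk's theorem. Euclidean norms
are written $\|\cdot\|_2$.

\begin{theorem}[Kulkarni, Reis and Rothvoss~\cite{KRR}]\label{thm:krr}
For any vectors $v_1,\dots,v_m\in\mathbb R^d$ of norm at most $1$, there are
random signs $s_1,\dots,s_m\in\{-1,1\}$ such that
$\Ex\exp\bigl(\langle\theta,\sum_{j\le J}s_jv_j\rangle^2/100\bigr)\le2$
for every $J\le m$ and every unit vector $\theta$.
\end{theorem}

\section{Strings of low discrepancy for regular sources}
This section is devoted to the following theorem.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
For every regular source, there is an infinite concatenation $y$ of code words
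such that $|\Delta_N(y,E)|=O(\log^2N)$ for all $N\ge2$, uniformly over all test
sets $E$.
\end{restatable}

We build $y$ from finite pieces. Fix a regular source and an integer $n\ge2$,
and set
\[
 K=\lceil c^{-1}\log n\rceil,\qquad \Lambda=BK,
\]
where $B\ge1$ is an integer constant with
$2^{-cB}\,\Ex\,2^{c\|W_1\|}\le2^{-4c}$. Markov's inequality gives
\begin{equation}\label{eq:tail}
 \Pr\bigl[\|W_1\cdots W_K\|>\Lambda\bigr]\le2^{-4cK}\le n^{-4}\le n^{-2}/4.
\end{equation}
A \emph{block} is a concatenation of $K$ code words with total cost at most
$\Lambda$. In particular, $K\le|Z|\le\|Z\|\le\Lambda$ for every block $Z$.

\subsection{A pool of blocks from the LF mapping}
For a string $L$ with LF mapping $\Psi$, let
\[
 \rd_k(i)=L[\Psi^{k-1}(i)]\cdots L[\Psi(i)]\,L[i]
\]
be the string read in $k$ steps from position $i$. When $L$ is a Fibonacci
word, \cite{BIN} identifies these strings with the parsings of Zeckendorf
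representations. The next lemma shows that balance alone controls how often
each of them appears. Its proof is the backward search of Ferragina and
Manzini~\cite{FM}; a similar mechanism underlies Duda's asymmetric numeral
systems~\cite{Duda}.

\begin{lemma}\label{lem:lf}
Let $L$ be a string of length $M$ that is balanced for $p$. For every string
$u$ of length $k$, the number of positions $i$ with $\rd_k(i)=u$ differs from
$M\prod_{j<k}p(u[j])$ by at most $2k$.
\end{lemma}
\begin{proof}
Let $I_u=\{\Psi^{k}(i):\rd_k(i)=u\}$. As $\Psi$ is a permutation, the number in
question is $|I_u|$. We have $I_\varepsilon=[0,M)$, and for each letter $a$,
\[
 I_{au}=\Psi(\{j\in I_u: L[j]=a\}).
\]
If $I_u$ is an interval, the occurrences of $a$ in it are consecutive
occurrences of $a$ in $L$, so $I_{au}$ is an interval too. By balance,
$|I_{au}|$ differs from $p(a)|I_u|$ by at most $2$. The lemma follows by
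induction on $k$.
\end{proof}

For instance, $L=\mathtt{abaab}$ has $(\Psi(0),\dots,\Psi(4))=(0,3,1,2,4)$. The
strings $\mathtt{aa}$, $\mathtt{ab}$, $\mathtt{ba}$, $\mathtt{bb}$ are read from
$2,1,1,1$ positions, and the ideal numbers are about $1.91$, $1.18$, $1.18$,
$0.73$.

\begin{lemma}\label{lem:pool}
There is a list of $M$ blocks, with repetitions, where $M$ is a power of two and
$\log M=O(K)$, such that a uniformly random entry can be coupled to equal
$W_1\cdots W_K$ with probability at least $1-n^{-2}$.
\end{lemma}
\begin{proof}
Take as letters the finitely many code words of cost at most $\Lambda$, with
their probabilities, and a letter $\bot$ carrying the remaining probability.
Order the letters arbitrarily. Let $M$ be the least power of two with
$M\ge8K4^\Lambda n^2$, and let $L$ be a balanced string of length $M$
(\Cref{thm:tijdeman}).

Call a string of $K$ letters \emph{good} if it avoids $\bot$ and has total cost
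at most $\Lambda$. A good string is determined by its binary encoding and the
places where its code words end, so there are at most $4^\Lambda$ of them. For
good $u$, let $f(u)$ be the fraction of positions $i$ with $\rd_K(i)=u$, and let
$p(u)$ be the probability that $(W_1,\dots,W_K)=u$. By \Cref{lem:lf} and
\eqref{eq:tail},
\[
 \sum_{u\text{ good}}\min\{f(u),p(u)\}
 \ge1-\frac{n^{-2}}4-\frac{2K4^\Lambda}{M}\ge1-n^{-2}.
\]
Let entry $i$ of the list be the block spelled by $\rd_K(i)$ if that string is
good, and some fixed block otherwise. The displayed bound gives the coupling.
\end{proof}
We refer to this list as the \emph{pool}.

\subsection{Counting as an inner product}
Let $Z,Z'$ be blocks and let $E$ be a test set of depth $K$. Since
$\|Z'\|\ge K$, the value $\Delta_{|Z|}(y,E)$ is the same for all $y$ that start
with $ZZ'$. We denote it by $G_E(Z,Z')$, and note that
$|G_E(Z,Z')|\le|Z|\le\Lambda$.

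\begin{lemma}\label{lem:factor}
There are vectors $\Phi(Z,Z')$ and $\theta_E$ in a common Euclidean space such
that $G_E(Z,Z')=\langle\theta_E,\Phi(Z,Z')\rangle$ and
\[
 \|\Phi(Z,Z')\|_2^2\le11\Lambda^2\sqrt K,\qquad \|\theta_E\|_2^2\le7\sqrt K.
\]
\end{lemma}
\begin{proof}
The coordinates are the binary strings $u$ with $|u|\le K$. Call a non-empty
$u$ \emph{periodic} if it has a period $\ell$ with $1\le\ell\le|u|/3$. Define
the weights
\[
 \omega(\varepsilon)=1,\qquad
 \omega(u)=\begin{cases}
   |u|^{-1/4}&\text{if $u$ is periodic},\\
   |u|^{1/4}&\text{for all other non-empty $u$}.
 \end{cases}
\]
Let $\occ(u)$ be the number of $i\in[0,|Z|)$ such that $u$ is a prefix of the
encoding of $(ZZ')[i..|ZZ'|)$. The $u$-coordinate of $\Phi(Z,Z')$ is
$\omega(u)\occ(u)$. For $E=E(t,S)$, the vector $\theta_E$ has the value
$1/\omega(t^{(k)})$ at $t^{(k)}$ for each $k\in S$, the value $-\mu(E)$ at
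$\varepsilon$, and zero elsewhere. Their inner product is
$\sum_{k\in S}\occ(t^{(k)})-\mu(E)|Z|=G_E(Z,Z')$.

We first bound $\Phi$. For each $k$, we have $\sum_{|u|=k}\occ(u)\le\Lambda$.
The occurrences counted by $\occ(u)$ start at distinct positions among the
first $\Lambda$ positions of $\enc(ZZ')$. If $u$ has length $k\ge1$ and is not
periodic, they are more than $k/3$ apart, so
$\occ(u)\le3\Lambda/k+1\le4\Lambda/k$. Summing over the empty, the periodic and
the remaining strings gives
\[
 \|\Phi(Z,Z')\|_2^2\le\Lambda^2+\sum_{k=1}^Kk^{-1/2}\Lambda^2
   +\sum_{k=1}^Kk^{1/2}\cdot\frac{4\Lambda}{k}\cdot\Lambda
 \le11\Lambda^2\sqrt K.
\]

For $\theta_E$, we claim that if $k<k'$ and both $t^{(k)}$ and $t^{(k')}$ are
periodic, then $k'\ge2k$. Suppose instead that $k'<2k$. The two strings have
periods $\ell\le k/3$ and $\ell'<2k/3$, respectively. With $j=k-1$, we thus have
$\ell+\ell'\le j$. The string $t[0..j)$ has period $\ell$, and $t[0..j+1)$ has
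period $\ell'$. Hence
\[
 t[j]=t[j-\ell']=t[j-\ell'-\ell]=t[j-\ell]=t^{(k)}[j],
\]
where the last equality uses the period $\ell$ of $t^{(k)}$. This contradicts
the definition of $t^{(k)}$ and proves the claim. The periodic coordinates
therefore contribute at most $\sqrt K\sum_{i\ge0}2^{-i/2}\le4\sqrt K$ to
$\|\theta_E\|_2^2$. The other non-empty strings contribute at most
$\sum_{k\le K}k^{-1/2}\le2\sqrt K$, and $\varepsilon$ contributes at most $1$.
\end{proof}

\subsection{Choosing the blocks}
The next lemma picks one vector from each of several lists so that all partial
sums stay close to their averages.

\begin{lemma}\label{lem:select}
Suppose we are given $m$ lists of $M$ vectors of norm at most $R$, where $M$ is
a power of two, and let $\bar v_j$ be the average of list $j\in[0,m)$. Let
$\Theta$ be a finite non-empty set of vectors of norm at most $R'$. Then we can
choose a vector $v_j$ from each list so that, for all $J\le m$ and
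$\theta\in\Theta$,
\[
 \Bigl|\Bigl\langle\theta,\sum_{j<J}(v_j-\bar v_j)\Bigr\rangle\Bigr|
 \le20RR'\sqrt{\ln(4mM|\Theta|)}.
\]
\end{lemma}
\begin{proof}
Put $Q=10RR'\sqrt{\ln(4mM|\Theta|)}$. We halve all lists repeatedly. Suppose
that each has $2h$ entries. Split each list into $h$ pairs $(v,v')$, and write
down the $mh$ vectors $(v-v')/2$ in the order of their lists. They have norm at
most $R$. With the signs of \Cref{thm:krr}, a given signed partial sum has
inner product exceeding $Q$ in absolute value with a given $\theta\in\Theta$
with probability at most $1/(2mM|\Theta|)$, by Markov's inequality. So some
choice of signs avoids all these events.

From each pair keep $v$ if its sign is $+1$, and $v'$ otherwise. The average of
a list changes by $1/h$ times the signed sum of its own vectors $(v-v')/2$.
Hence the sum of the first $J$ averages changes by at most $Q/h$ when tested
against any $\theta\in\Theta$. Summing over $h=M/2,\dots,2,1$ gives a total of
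at most $2Q$, and a single vector remains in each list.
\end{proof}

\begin{lemma}\label{lem:finite}
For every $n\ge2$, there is a concatenation $Y$ of code words with $|Y|\ge n$
such that $|\Delta_N(y,E)|=O(\log^2n)$ for every infinite digit string $y$ with
prefix $Y$, every $N\le|Y|$ and every test set $E$.
\end{lemma}
\begin{proof}
We take $Y=Z_0Z_1\cdots Z_{2n}$ for suitable blocks $Z_j$ from the pool, so
that $n\le|Y|\le(2n+1)\Lambda$. Let $\Theta$ consist of the vectors $\theta_E$
for test sets $E$ of depth $K$; thus $|\Theta|\le4^K$. Write $v\approx v'$ if
$|\langle\theta,v-v'\rangle|=O(K^2)$ for all $\theta\in\Theta$. Averaging over
independent uniform entries $U,U'$ of the pool, define
\[
 \Phi_1(Z)=\Ex\,\Phi(Z,U'),\qquad \Phi_2(Z)=\Ex\,\Phi(U,Z),\qquad
 \bar\Phi=\Ex\,\Phi(U,U').
\]
We apply \Cref{lem:select} twice. In both cases $m\le n+1$, and
\Cref{lem:pool,lem:factor} give $RR'=O(\Lambda\sqrt K)$ and
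$\ln(4mM|\Theta|)=O(K)$. The error in \Cref{lem:select} is therefore $O(K^2)$.

\emph{Even blocks.} Let each of $n+1$ lists consist of the vectors
$\Phi_1(Z)+\Phi_2(Z)$, as $Z$ runs through the pool. Their average is
$2\bar\Phi$. We obtain $Z_0,Z_2,\dots,Z_{2n}$ such that, for all $J\le n$,
\begin{equation}\label{eq:even}
 \sum_{j<J}\bigl(\Phi_1(Z_{2j})+\Phi_2(Z_{2j})\bigr)\approx2J\bar\Phi.
\end{equation}

\emph{Odd blocks.} The even blocks are now fixed. For $j\in[0,n)$, let list $j$
consist of the vectors $\Phi(Z_{2j},Z)+\Phi(Z,Z_{2j+2})$, as $Z$ runs through
the pool. Their average is $\Phi_1(Z_{2j})+\Phi_2(Z_{2j+2})$. We obtain
$Z_1,Z_3,\dots,Z_{2n-1}$ such that, for all $J\le n$,
\begin{equation}\label{eq:odd}
 \sum_{i<2J}\Phi(Z_i,Z_{i+1})
 \approx\sum_{j<J}\bigl(\Phi_1(Z_{2j})+\Phi_2(Z_{2j+2})\bigr)
 \approx2J\bar\Phi.
\end{equation}
For the second step, the middle sum differs from the sum in \eqref{eq:even} by
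$\Phi_2(Z_{2J})-\Phi_2(Z_0)$, whose inner product with any $\theta_E$ is at
most $2\Lambda$ in absolute value.

\emph{The average.} Let $E$ have depth $K$, and let $V=W_1\cdots W_K$ and
$V'=W_{K+1}\cdots W_{2K}$. The definition of $G_E$ applies to $(V,V')$
regardless of their cost. We have $|G_E(V,V')|\le|V|$, and
$\Ex\,G_E(V,V')=0$ by \Cref{obs:mean}. By \Cref{lem:pool}, we can couple
$(U,U')$ with $(V,V')$ so that they differ with probability at most $2n^{-2}$.
Since $\Ex|V|^2\le K^2\,\Ex|W_1|^2=O(K^2)$, the Cauchy-Schwarz inequality gives
\[
 |\langle\theta_E,\bar\Phi\rangle|=|\Ex\,G_E(U,U')|
 \le2n^{-2}\Lambda+\sqrt{2n^{-2}\,\Ex|V|^2}=O(K/n).
\]
Together with \eqref{eq:odd}, this shows $|\Delta_N(y,E)|=O(K^2)$ whenever
$N=|Z_0\cdots Z_{2J-1}|$ with $J\le n$. Every $N\le|Y|$ is within $2\Lambda$ of
such a value, and $\Delta_N$ changes by at most $1$ when $N$ increases by $1$.
So the bound holds for all $N\le|Y|$.

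\emph{Arbitrary depth.} For any test set $E=E(t,S)$, consider the test sets
$E^-=E(t,S\cap[1,K])$ and $E^+=E(t,[1,K]\setminus S)$ of depth $K$. The first is
contained in $E$ and the second is disjoint from $E$. The complement of their
union is $[t[0..K)]$, which has measure at most $C/n$ by (R2). Hence
\[
 \Delta_N(y,E^-)-CN/n\le\Delta_N(y,E)\le-\Delta_N(y,E^+)+CN/n.
\]
As $N/n=O(K)$ and $K=O(\log n)$, the proof is complete.
\end{proof}

It remains to join the finite pieces.
\mainTheorem*
\begin{proof}
Let $Y_r$ be the string of \Cref{lem:finite} for $n=2^{2^r}$, and let
$y=Y_0Y_1Y_2\cdots$. Suppose that position $N-1$ lies in $Y_r$. Applying
\Cref{lem:finite} to the suffixes of $y$ that start with $Y_0,\dots,Y_r$ and
adding the results, we get
$|\Delta_N(y,E)|=O(\sum_{i\le r}4^i)=O(4^r)$. If $r\ge1$, then
$N\ge|Y_{r-1}|\ge2^{2^{r-1}}$, and so $4^r\le4\log^2N$.
\end{proof}

\section{Normal numbers of low discrepancy}
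For each numeration system, we describe a source whose string $X$ is almost
surely typical for the invariant measure. \Cref{obs:mean} then identifies $\mu$
with the law of the digits under that measure, as the two agree on every set
$[u]$. After checking regularity, we apply \Cref{thm:main} and
\Cref{obs:order}.

When there are finitely many digits, their encodings have bounded length. In
that case (R1) holds if the length of a code word has an exponential tail, and
(R2) holds if the measure of any prescribed first $m$ digits decays
exponentially in $m$.

\subsection{For Markov chains}
Let $P$ be an irreducible stochastic matrix on the digits $0,\dots,b-1$. We
assume that $P$ is not a permutation matrix, since otherwise the chain is a
single periodic orbit. Let $\nu_P$ be the law of the number whose base-$b$
digits form the stationary chain.

\begin{theorem}\label{thm:markov}
For $T(x)=bx\bmod1$ and the measure $\nu_P$, there is a number $x$ with
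$D_N(x)=O(\log^2N/N)$. Its digits use only transitions of positive probability.
\end{theorem}
\begin{proof}
Start the chain at $0$ and cut its trajectory before each return to $0$. The
pieces are independent and identically distributed, and their length has an
exponential tail. They form a source satisfying (R1). By the ergodic theorem
for finite chains, $\mu$ is the law of the stationary chain.

No path has $b$ consecutive transitions of probability $1$. Otherwise some
cycle would consist of such transitions, and by irreducibility $P$ would be a
permutation matrix. If $\eta<1$ is the largest entry of $P$ below $1$, any
prescribed first $m\ge1$ digits thus have measure at most
$\eta^{\lfloor(m-1)/b\rfloor}$. This gives (R2).

Let $y$ be given by \Cref{thm:main}, and let $x$ have the base-$b$ digits $y$.
The string $y$ is not eventually constant, since then some set $[u]$ of measure
less than $1$ would be visited with frequency $1$. Hence $T^ix$ has the digits
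$\sigma^iy$. Let $g$ be an expansion of $\gamma$. A string that is not
eventually constant has value less than $\gamma$ exactly when it precedes $g$,
and the eventually constant strings form a $\mu$-null set. The bound follows
from \Cref{obs:order}.
\end{proof}

\subsection{For \texorpdfstring{$\beta$}{beta}-expansions}
Let $\beta>1$ and $T(x)=\beta x\bmod1$. The expansion of $x\in[0,1)$ consists
of the digits $\lfloor\beta T^ix\rfloor$ for $i\ge0$, and the order of numbers
is the lexicographic order of their expansions. R\'enyi~\cite{Renyi} showed
that $T$ has an ergodic invariant probability measure $\nu_\beta$ whose density
is bounded above and away from zero.

Put $\val(z)=\sum_iz[i]\beta^{-i-1}$, and let $d$ be the limit of the expansion
of $x$ as $x$ increases to $1$. By Parry~\cite{Parry}, we have $\val(d)=1$ and
$\sigma^jd\preceq d$ for all $j$. Moreover, an infinite string $z$ is the
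expansion of a number in $[0,1)$, necessarily $\val(z)$, if and only if
$\sigma^jz\prec d$ for all $j\ge0$.

\begin{theorem}\label{thm:beta}
For every real $\beta>1$, the map $T(x)=\beta x\bmod1$ and the measure
$\nu_\beta$, there is a number $x$ with $D_N(x)=O(\log^2N/N)$.
\end{theorem}
\begin{proof}
The code words are the strings $w=d[0..k)\,a$ with $k\ge0$ and $0\le a<d[k]$,
and $p(w)=\beta^{-|w|}$. These probabilities sum to $\val(d)=1$. For a code
word $w$, an infinite string $z$ and $0\le j<|w|$, we have
$\sigma^j(wz)\prec\sigma^jd\preceq d$. By Parry's criterion, every infinite
concatenation of code words is an expansion, and so is a code word followed by
an expansion.

The intervals $[\val(w),\val(w)+\beta^{-|w|})$ partition $[0,1)$. By the
previous paragraph, the expansion of $\val(w)+\beta^{-|w|}x'$ with
$x'\in[0,1)$ is $w$ followed by the expansion of $x'$. Hence the expansion of a
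uniformly random number has the law of $X$. Birkhoff's theorem now shows that
$\mu$ is the law of the expansion under $\nu_\beta$.

There are at most $\beta$ code words of each length, which gives (R1). The
numbers with prescribed first $m$ digits lie in an interval of length
$\beta^{-m}$, which gives (R2). Take $x=\val(y)$ for the string $y$ of
\Cref{thm:main}, and apply \Cref{obs:order} to the expansion of $\gamma$.
\end{proof}

For $\beta=\varphi$, the code words are $(\mathtt{10})^j\mathtt0$ with $j\ge0$.
They are made of the two pieces $\mathtt0$ and $\mathtt{10}$ that the LF mapping
of a Fibonacci word rotates.

\subsection{For continued fractions}
Let $T(x)=1/x\bmod1$ with $T(0)=0$, and let $\nu_G$ be the Gauss measure, with
density $1/((1+x)\ln2)$. The digits of an irrational number in $(0,1)$ are its
partial quotients, and every infinite string of positive integers arises in
this way. We use the ergodicity of $\nu_G$ and the following standard
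facts~\cite{IK}. For a string $w$ of $m$ partial quotients, let $q_{m-1},q_m$
be the denominators of its last two convergents. The inverse branch $h_w$ of
$T^m$ satisfies
\begin{equation}\label{eq:branch}
 |h_w'(z)|=(q_m+zq_{m-1})^{-2},\qquad 0\le q_{m-1}\le q_m,
\end{equation}
and $q_m$ is at least the product of the digits of $w$.

\begin{theorem}\label{thm:gauss}
For $T(x)=1/x\bmod1$ and the Gauss measure, there is an irrational number $x$
with $D_N(x)=O(\log^2N/N)$.
\end{theorem}

Partial quotients have unbounded memory, so the code words cannot be read off
as before. We find them with auxiliary coin tosses, a classical way to obtain
regeneration times (see Lalley~\cite{Lalley}).

\begin{lemma}\label{lem:regen}
There is a source satisfying (R1) for which $X$ has the law of the digits of a
uniformly random number in $(0,1)$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the set of positive probability densities $f$ on $[0,1]$
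such that $\ln f$ is $8$-Lipschitz. They satisfy $f\le e^8$. Suppose that $x$
has density $f\in\mathcal F$, and let $w$ be its first two digits. Given $w$,
the number $T^2x$ has a density $g$ proportional to $f(h_w(z))|h_w'(z)|$. Since
$q_2\ge2$, \eqref{eq:branch} gives $|h_w'|\le1/4$ and $|(\ln|h_w'|)'|\le2$. So
$\ln g$ is $4$-Lipschitz, and $g\ge e^{-4}$. Put $\kappa=e^{-4}/2$. The density
$\tilde f=(g-\kappa)/(1-\kappa)$ belongs to $\mathcal F$, because almost
everywhere
\[
 |(\ln\tilde f)'|=\frac{|g'|}{g-\kappa}\le\frac{4g}{g-\kappa}\le8.
\]

Toss a coin that succeeds with probability $\kappa/g(T^2x)$. Given $w$, it
succeeds with probability $\kappa$. Given $w$ and success, $T^2x$ is uniform.
Given $w$ and failure, $T^2x$ has density $\tilde f$, and we repeat the round
with $T^2x$ and $\tilde f$.

Start with $f=1$, and let $W_1$ consist of the digits read up to the first
success. Then $T^{|W_1|}x$ is uniform and independent of $W_1$. Restarting the
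procedure cuts the digits of $x$ into independent copies of $W_1$.

To check (R1), let $w(x)$ be the first two digits of $x$. The numbers with
$w(x)=aa'$ have Lebesgue measure at most $(aa')^{-2}$, and
$2^{\|aa'\|}\le4(a+1)^2(a'+1)^2$. Hence $2^{\|w(x)\|/4}$ is integrable, and by
dominated convergence
\[
 A_c=1+e^8\int_0^1\bigl(2^{c\|w(x)\|}-1\bigr)\,dx
\]
tends to $1$ as $c\to0$. In each round, given the earlier digits and coins, the
expectation of $2^{c\|w\|}$ is at most $A_c$. Given also $w$, the coin succeeds
with probability $\kappa$. Thus
$\Ex\,2^{c\|W_1\|}\le\sum_{j\ge1}\kappa(1-\kappa)^{j-1}A_c^j$, which is finite
for small $c>0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:gauss}]
Use the source of \Cref{lem:regen}. By Birkhoff's theorem, $\mu$ is the law of
the digits under $\nu_G$. As the density of $\nu_G$ is bounded, it suffices to
verify (R2) for a uniformly random $x$.

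Given its first $m\ge0$ digits, \eqref{eq:branch} shows that $T^mx$ has the
density $(1+s)/(1+sz)^2$ for some $s\in[0,1]$. This function of $z$ is
non-increasing and at most $2$. So the next digit equals $1$ with probability
at most $1/2$, and equals $a\ge2$ with probability at most $2/(a(a+1))$. In
both cases the probability is at most $1/(a+1)\le2^{-|\enc(a)|/3}$. Also, for
real $A>0$, the next digit is at least $A$ with probability at most $2/A$.

Write a binary string $u$ as $\enc(w)u'$, where $u'$ is a proper prefix of the
encoding of a digit. A positive digit $a$ whose encoding is longer than $u'$
satisfies $2a\ge a+1\ge2^{|u'|/2}$. The digits of $x$ therefore lie in $[u]$
with probability at most
\[
 2^{-\|w\|/3}\cdot4\cdot2^{-|u'|/2}\le4\cdot2^{-|u|/3}.
\]
This proves (R2).

Let $x$ be the number whose partial quotients are the string $y$ of
\Cref{thm:main}. \Cref{obs:order} gives the required bound uniformly over
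irrational $\gamma$. It extends to all $\gamma$ by approximation from below,
since $\nu_G$ has no atoms.
\end{proof}

\section{Discussion}
Our bounds settle the power of $N$ in all three settings, but not the power of
$\log N$, which we only locate between $1$ and $2$. The exponent $2$ in the
proof has three origins: a factor $\log N$ from the length of a block, a factor
$\sqrt{\log N}$ from the depth of a test set, and a factor $\sqrt{\log N}$ from
the union bound. Which of them can be reduced for the Gauss map is left open.
We have also not addressed efficient computation, and it would be interesting
to have an example as explicit as Levin's number in the golden ratio base.

\end{document}
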